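\documentclass[a4paper,11pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\Ext}{Ext}
\numberwithin{equation}{section}

\title{\textbf{A Constant-Factor Improvement of the Lower Bound\\
on the Length of Minimal Codes}}
\author{Claude}
\date{Autonomous unpublished manuscript}

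\begin{document}
\maketitle

\begin{abstract}
Let $m(k,q)$ be the least length of a minimal code of dimension $k$ over $\F_q$,
or equivalently the least size of a cutting blocking set in $\PG(k-1,q)$.
The known lower bounds have the form $(q+O(1))k$. We prove that there is an
absolute constant $c>0$ such that $m(k,p)\ge(1+c)p(k-1)$ for every prime $p$ and
every $k\ge3$. More generally, for $q=p^h$ and $k$ at least a constant times $h$,
we prove that $m(k,q)\ge(1+c\log(ph)/\log q)\,qk$. The proof combines incidence
geometry in positive characteristic, a probabilistic count of linear
dependencies, and Jensen's formula for the weight enumerator.
\end{abstract}

\section*{Introduction}

A linear code is \textit{minimal} if no two linearly independent codewords have
nested supports. Such codes arise in decoding and in secret sharing
\cite{AB,Massey}. They correspond to \textit{cutting} (or \textit{strong})
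\textit{blocking sets}, the point sets of a projective space that meet every
hyperplane in a spanning set \cite{ABN,Tang}. The basic extremal problem is to
determine the least length $m(k,q)$ of a minimal code of dimension $k$ over $\F_q$.

Alfarano, Borello, Neri and Ravagnani \cite{ABNR} proved that
\begin{equation*}
m(k,q)\ge(q+1)(k-1).
\end{equation*}
Bishnoi, D'haeseleer, Gijswijt and Potukuchi \cite{BDGP} and, independently,
Scotti \cite{Scotti} improved this for large $k$ by means of the linear
programming bound. Their result reads
\[
\liminf_{k\to\infty}\frac{m(k,q)}{k}\ge q+\epsilon(q),
\qquad\text{where}\quad 1.52<\epsilon(q)\le\sqrt2+\tfrac12 .
\]
To our knowledge this is still the best lower bound; see also the recent account
in \cite{BK}. Random constructions give minimal codes of length about $2(q+1)k$
\cite{Outer,BDGP,HN}. Thus, for large $q$, the ratio $m(k,q)/(qk)$ has only been
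known to lie between $1+O(1/q)$ and about $2$.

A constant-factor gain is known in special situations. If $q$ is large compared
with $k$, a cutting blocking set that is a union of lines needs at least
$\lfloor3(k-1)/2\rfloor$ of them \cite{FS}. Moreover, $m(3,p)\ge5(p+1)/2$ for
primes $p>3$ \cite{Ball}. On the other hand, unions of subgeometries show that the
bound of \cite{ABNR} is asymptotically tight for $k=3$, $q=p^2$ and for $k=4$,
$q=p^3$; see \cite{ASW,BCMP}.

\paragraph{Our contribution.}
We improve the leading term of the lower bound.

\begin{main}\label{thm:A}
There are absolute constants $c,C>0$ such that, for every prime power $q=p^h$
and every $k\ge Ch$,
\[
m(k,q)\ge\left(1+c\,\frac{\log(ph)}{\log q}\right)qk .
\]
\end{main}

\begin{main}\label{thm:B}
There is an absolute constant $c>0$ such that $m(k,p)\ge(1+c)\,p\,(k-1)$ for
every prime $p$ and every $k\ge3$.
\end{main}

Theorem~\ref{thm:A} replaces the bounded term $\epsilon(q)$ by one that is at
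least $cq/h$, and also at least $cq\log\log q/\log q$. In particular, the gain is
a constant factor whenever $h$ is bounded. Theorem~\ref{thm:B} fails for $k=2$,
as $m(2,p)=p+1$, and the examples above show that it does not extend to all prime
powers. Our constants are very small, so nothing new is obtained for small $q$.
We do not close the gap to the upper bound; see Remark~\ref{rem:open}.

A hyperplane meets a cutting blocking set $S$ in at least $k-1$ points, and in
about $|S|/q$ points on average. If $|S|$ is close to $qk$, the intersection
numbers therefore have almost no lower tail. We rule this out in three steps.

\begin{itemize}
\item[---] Using incidence geometry:
\begin{enumerate}
\item few pairs of points of $S$ lie on rich lines, and the same holds in
suitable projections of $S$ (Theorem~\ref{thm:rich}).
\end{enumerate}
\item[---] Using random subsets:
\begin{enumerate}\setcounter{enumi}{1}
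\item few subsets of $S$ have all their points involved in linear dependencies
of a certain kind (Theorem~\ref{thm:count}).
\end{enumerate}
\item[---] Using complex analysis:
\begin{enumerate}\setcounter{enumi}{2}
\item the normalized weight enumerator is then exponentially small on an arc
(Proposition~\ref{prop:enum}), which forces a lower tail by Jensen's formula.
\end{enumerate}
\end{itemize}

Besides two bounds from \cite{ABNR}, we use the Szemer\'edi--Trotter theorem in
positive characteristic, due to Lewko \cite{Lewko}; a similar estimate was found
independently by Miao and Xie \cite{MX}. Growing a subspace along rich lines is a
standard idea in work on Sylvester--Gallai configurations and locally correctable
codes \cite{BDSS,DS}. The counting device in Theorem~\ref{thm:count} is borrowed
from work on sunflowers and thresholds \cite{ALWZ,FKNP}. The expansion of the
weight enumerator by external activity goes back to Tutte \cite{Tutte} and Greene
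\cite{Greene}.

\paragraph{Outline.}
Section~\ref{sec:1} fixes the terminology and the parameters. The three steps
occupy Sections~\ref{sec:2}, \ref{sec:3} and~\ref{sec:4}. Both theorems are proved
in Section~\ref{sec:4}.

\section{Preliminaries}\label{sec:1}

In this section we recall two known bounds and deduce from them that a small
cutting blocking set loses few points under projection.

\begin{notation}
Throughout, $q=p^h$ with $p$ prime, and $V=\F_q^k$. Dimensions are vector space
dimensions, so points have dimension $1$ and lines have dimension $2$. We write
$\langle X\rangle$ for the span of $X$, and $X-x$ for $X\setminus\{x\}$. All
constants implied by $O(\cdot)$ are absolute. We set
\[
\lambda:=\frac{\log(ph)}{\log q},\qquad\text{so that}\qquad
\frac1h\le\lambda\le\min\Big\{1,\frac2{\sqrt h}\Big\}.
\]
\end{notation}

\subsection{Minimal Codes and Cutting Blocking Sets}

A set $S\subseteq\PG(k-1,q)$ is a \textbf{cutting blocking set} if
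$\langle S\cap H\rangle=H$ for every hyperplane $H$. By \cite{ABN,Tang}, the
least size of such a set is $m(k,q)$.

\begin{theorem}[see {\cite[Theorems 2.8 and 2.14]{ABNR}}]\label{thm:known}
Let $k\ge2$ and let $S\subseteq\PG(k-1,q)$ be a cutting blocking set. Then
$|S|\ge(q+1)(k-1)$, and every hyperplane misses at least $(q-1)(k-1)+1$ points
of $S$.
\end{theorem}

\begin{definition}
Let $P$ be a finite set of points and $F$ a subspace. The \textbf{projection}
$P/F$ is the set of points $\langle F,x\rangle/F$ of the quotient space, for
$x\in P\setminus F$. We let $L_P(F):=|P|-|P/F|$ and
\[
N_P(F):=\{x\in P \,:\, x\in F,\text{ or }\langle F,x\rangle=\langle F,x'\rangle
\text{ for some }x'\in P-x\}.
\]
\end{definition}

The set $N_P(F)$ increases with both $P$ and $F$, and $|N_P(F)|\le2L_P(F)$.
A projection of a cutting blocking set is again a cutting blocking set.

\subsection{Small Cutting Blocking Sets}

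We prove Theorem~\ref{thm:A} by contradiction, in the following setting.

\begin{notation}\label{not:setting}
We choose positive absolute constants in this order: $\gamma$ small, $s_1$ large,
$\tau_1$ small, $c$ small and $C$ large, each in terms of the previous ones. Let
\[
s:=s_1\sqrt h,\qquad \tau:=\tau_1/\sqrt h,\qquad \eps:=c\lambda,\qquad k\ge Ch .
\]
The order of the choices allows us to assume that
\begin{equation}\label{eq:par}
16\tau s\le\gamma,\qquad 80\tau\le\gamma^2,\qquad \eps\le\gamma\tau,\qquad
\eps k\ge2,\qquad \gamma\tau^2k\ge1 .
\end{equation}
Until the end of Subsection~\ref{sub:A}, we suppose that $S\subseteq\PG(k-1,q)$
is a cutting blocking set of size $n<(1+\eps)qk$. In particular, $n\le2qk$.
\end{notation}

We must have $\eps q>1/2$. Otherwise $q\le k/4$, and Theorem~\ref{thm:known} gives
$n\ge qk+k/2\ge(1+\eps)qk$. In particular, $q\ge15$.

Call a subspace $G\subseteq V$ \textbf{regular} if $|N_{S/G}(U)|\le4q\dim U$ for
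every subspace $U$ of $V/G$.

\begin{lemma}\label{lem:basic}
The following hold.
\begin{enumerate}
\item Every proper subspace of $V$ contains at most $4\eps qk$ points of $S$.
\item For every subspace $F$ we have $|N_S(F)|\le2L_S(F)\le2q(\dim F+2\eps k)$.
\item Every subspace $F$ lies in a regular subspace $F^*$ with
$\dim F^*\le2\dim F+2\eps k$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:known}, a hyperplane contains at most $\eps qk+q+k\le4\eps qk$
points of $S$. The same theorem gives $|S/F|\ge q(k-\dim F-1)$, and the second
claim follows.

For the third claim, let $G\supseteq F$ maximize $L_S(G)-2q\dim G$. Comparing $G$
with $F$ gives $2q(\dim G-\dim F)\le L_S(G)\le q(\dim G+2\eps k)$, which is the
bound on the dimension. For $G'\supseteq G$, maximality gives
$L_{S/G}(G'/G)=L_S(G')-L_S(G)\le2q\dim(G'/G)$. Hence $G$ is regular.
\end{proof}

We fix one choice of $F^*$ for each subspace $F$.

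\section{Geometric Approach}\label{sec:2}

A line is \textbf{$t$-rich} for a point set $P$ if it contains at least $t$ points
of $P$. We write
\[
\rho_t(P):=\sum_{\ell\ t\text{-rich}}|\ell\cap P|^2 .
\]
The goal of this section is to bound $\rho_s(S/G)$ for regular $G$. We do this by
showing that many rich lines force many points into a subspace of small dimension.
The first two subsections do not depend on Notation~\ref{not:setting}.

\subsection{Weighted Incidences}

\begin{theorem}[see {\cite[Theorem 1]{Lewko}}]\label{thm:ST}
In an affine plane over a field of characteristic $p$, the number of incidences
between $a$ points and $b$ lines is at most $3(ab)^{2/3}+a+b+2ab/p$.
\end{theorem}

Projections create multiplicities, so we need a weighted version. Let $w$ be a
finitely supported probability measure on a projective space of characteristic
$p$, and let $\sigma\ge1$. An ordered pair $(a_1,a_2)$ of distinct points, spanning
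the line $\ell$, is \textbf{$\sigma$-exceptional} if
\[
\max\{w(a_1),w(a_2)\}\le w(\ell)/\sigma\qquad\text{and}\qquad
\sigma/p\le w(\ell)\le1/\sigma .
\]

\begin{lemma}\label{lem:pairs}
Two independent $w$-random points form a $\sigma$-exceptional pair with
probability $O(\sigma^{-1/2})$.
\end{lemma}

\begin{proof}
We may assume that $\kappa:=\sqrt\sigma$ is large. Over the algebraic closure, a
generic projection maps the support of $w$ into an affine plane, injectively and
without creating collinear triples. So Theorem~\ref{thm:ST} applies.

Consider the lines $\ell$ spanned by the support with
$\sigma/p\le w(\ell)\le1/\sigma$. Call $a\in\ell$ \textit{light} on $\ell$ if
$w(a)\le w(\ell)/\sigma$, and let $v(\ell)$ be the total weight of these points.
It suffices to bound $\sum_\ell v(\ell)^2$. If $v(\ell)\le w(\ell)/\kappa$, then
$v(\ell)^2\le(2/\kappa)\,v(\ell)(w(\ell)-v(\ell))$. Since two distinct points lie
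on only one line, these lines contribute at most $2/\kappa$.

Each remaining line has $\kappa/p\le v(\ell)\le1/\sigma$, and its light points have
weight at most $v(\ell)/\kappa$. Let $\mL_j$ be the set of these lines with
$2^{-j}\le v(\ell)<2^{1-j}$, and let $\nu_j:=|\mL_j|$. Let $P_i$ be the set of
points with $2^{-i-1}<w(a)\le2^{-i}$, and let $m_i:=w(P_i)$, so that
$|P_i|\le2^{i+1}m_i$. A point of $P_i$ can be light on a line of $\mL_j$ only if
$2^{i-j}>\kappa/4$. All the sums below are restricted to such pairs $(i,j)$.

Apply Theorem~\ref{thm:ST} to $P_i$ and $\mL_j$, multiply by $2^{-i}$, and sum
over $i$. This gives
\[
2^{-j}\nu_j=O\Big(\nu_j^{2/3}\sum_i2^{-i/3}m_i^{2/3}+1
+\frac{2^{-j}\nu_j}{\kappa}+\frac{\nu_j}{p}\Big).
\]
If $\nu_j>0$, then $1/p\le2^{1-j}/\kappa$. So the last two terms can be absorbed
into the left-hand side. Solving for $\nu_j$ and using H\"older's inequality,
\[
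4^{-j}\nu_j=O\Big(\Big(\sum_i2^{-(i-j)/3}m_i^{2/3}\Big)^{3}+2^{-j}\Big)
=O\Big(\kappa^{-2/3}\sum_i2^{-(i-j)/3}m_i^{2}+2^{-j}\Big).
\]
We sum over the $j$ with $\nu_j>0$, all of which satisfy $2^{-j}\le1/\sigma$. The
result is $O(\kappa^{-1}\sum_im_i^2+1/\sigma)=O(1/\kappa)$.
\end{proof}

\begin{lemma}\label{lem:triples}
Suppose that $w$ is supported on a plane, and let $a_1,a_2,a_3$ be independent
$w$-random points. Let $J$ be the probability that they span the plane. Let $J'$ be
the probability that, in addition, $(a_1,a_2)$ is $\sigma$-exceptional and
$w(a_3)\le w(a_1)$. Then $J'=O(\sigma^{-1/6}J)$.
\end{lemma}

\begin{proof}
We may assume that $\sigma$ is large. Let $\ell_0$ be a line of largest weight,
let $R:=1-w(\ell_0)$, and let $R':=1-\max_aw(a)$. Then $J\ge RR'\ge R^2$. If
$R\ge\sigma^{-1/6}$, the claim follows from Lemma~\ref{lem:pairs}.

Suppose that $R<\sigma^{-1/6}$. Then $w(\ell_0)>1/\sigma$, so no exceptional pair
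spans $\ell_0$. The pairs with both points outside $\ell_0$ have weight at most
$R^2$. Now fix $b'\notin\ell_0$. If $b\in\ell_0$ forms an exceptional pair with
$b'$, then $w(b)\le w(\langle b,b'\rangle\setminus\{b,b'\})$. The sets
$\langle b,b'\rangle\setminus\{b,b'\}$ are pairwise disjoint and avoid $\ell_0$,
so these points $b$ have total weight at most $R$. Hence the exceptional pairs
have weight at most $3R^2$. Given $a_1$, the points $a_3\ne a_1$ with
$w(a_3)\le w(a_1)$ have total weight at most $R'$. Therefore
$J'\le3R^2R'\le3RJ$.
\end{proof}

\subsection{Rich Lines and Subspaces of Small Dimension}

\begin{lemma}\label{lem:growth}
Let $0<\alpha\le1$, and let $t$ be large in terms of $\alpha$. Let $U$ be a set of
$u\ge1$ points in a projective space of characteristic $p$. Suppose that each point
of $U$ is joined by $t$-rich lines to at least $\alpha u$ other points of $U$. Then
some subspace of dimension at most $4+6\log u/\log(pt)$ contains more than
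$\alpha u/2$ points of $U$.
\end{lemma}

\begin{proof}
Write $\|F\|:=|F\cap U|$, and call a subspace $F$ \textit{small} if
$1\le\|F\|\le\alpha u/2$. Let $\sigma:=\alpha(t-2)/4$. We may assume that
$\sigma\ge\sqrt t$ and, since $u\ge t$, that $\alpha u\ge72$. Say that
$x\in U\setminus F$ \textit{expands} $F$ if
$\|\langle F,x\rangle\|-\|F\|\ge\sigma\|F\|$.

Every small $F$ is expanded by at least $\alpha u/4$ points. Indeed, each point of
$F\cap U$ is joined by rich lines to at least $\alpha u/2$ points of
$U\setminus F$. So at least $\alpha u/4$ points $x\in U\setminus F$ are joined by
rich lines to at least $\alpha\|F\|/4$ points of $F\cap U$. These lines through $x$
are distinct, and each has at least $t-2$ further points in
$\langle F,x\rangle\setminus F$.

We claim that every small $F$ lies in a subspace $F'$ with $\dim F'\le\dim F+3$
such that $F'$ is not small or $\|F'\|\ge\sqrt{pt}\,\|F\|$. The lemma follows by
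iterating this, starting from a point of $U$.

To prove the claim, we may assume that $F$ remains small when any two points of
$U$ are added to it. For a set $Y$ in the quotient by $F$, let $w(Y)$ be the number
of points of $U\setminus F$ whose image lies in $Y$. Let $X$ consist of
$\lceil\alpha u/8\rceil$ points of $U\setminus F$ whose images have the largest
weights. Choose $x_1\in X$, then $x_2\notin X$ expanding $\langle F,x_1\rangle$,
and then $x_3\notin X$ expanding $\langle F,x_1,x_2\rangle$. There are at least
$(\alpha u/9)^3$ such triples. Their images $a_1,a_2,a_3$ span a plane $\pi$, and
with $\ell:=\langle a_1,a_2\rangle$ we have
\[
w(a_2),\,w(a_3)\le w(a_1),\qquad w(\ell)\ge\sigma\max\{w(a_1),\|F\|\},\qquad
w(\pi)\ge\sigma w(\ell).
\]
Apply Lemma~\ref{lem:triples} to the measure $w/w(\pi)$ on each plane $\pi$, and
sum over the planes. A spanning triple lies in only one plane. Hence only
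$O(\sigma^{-1/6}u^3)$ of our triples satisfy $w(\ell)\ge\sigma w(\pi)/p$. As $t$
is large, some triple has $w(\pi)>p\,w(\ell)/\sigma\ge p\|F\|$. It also has
$w(\pi)\ge\sigma^2\|F\|\ge t\|F\|$. So we can take
$F':=\langle F,x_1,x_2,x_3\rangle$.
\end{proof}

The next lemma passes from an average degree to a minimum degree.

\begin{lemma}\label{lem:prune}
Let $t\ge4$ and suppose that $\rho_t(P)\ge\Delta|P|>0$. Then there is a nonempty
$P'\subseteq P$ in which every point is joined to at least $\Delta/16$ other points
of $P'$ by lines that are $(t/2)$-rich for $P'$.
\end{lemma}

\begin{proof}
Give each incidence between a point of $P$ and a $t$-rich line $\ell$ the weight
$|\ell\cap P|$. The total weight is $\rho_t(P)$. Repeatedly delete a point whose
remaining incidences have weight less than $\Delta/4$, or a line $\ell$ with fewer
than $|\ell\cap P|/2$ remaining points. This removes weight at most
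$\Delta|P|/4+\rho_t(P)/2<\rho_t(P)$, so a nonempty set $P'$ remains. Each remaining
line is $(t/2)$-rich for $P'$ and has $|\ell\cap P'|-1\ge|\ell\cap P|/4$.
\end{proof}

\begin{proposition}\label{prop:local}
For every $0<\beta\le1$ there are $c_0,t_0>0$ with the following property. Let
$t\ge t_0\sqrt h$, and let $P$ be a nonempty point set in a projective space over
$\F_q$. Suppose that $\rho_t(P)\ge\beta q|P|$, and that $|N_P(F)|\le4q\dim F$ for
every subspace $F$. Then some subspace of dimension at most $40/\lambda$ contains
at least $c_0q$ points of $P$.
\end{proposition}

\begin{proof}
Let $\Delta:=\beta q/16$ and let $P'$ be given by Lemma~\ref{lem:prune}. In this
proof, a line is \textit{rich} if it is $(t/2)$-rich for $P'$, and
$|\ell|:=|\ell\cap P'|$. For $x\in P'$, let $\Gamma(x)$ be the set of points of
$P'-x$ joined to $x$ by a rich line. Since $t/2\ge3$, we have
$\Gamma(x)\subseteq N_P(x)$. Therefore $\Delta\le|\Gamma(x)|\le4q$.

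Fix a rich line $\ell$. For $x\in\ell\cap P'$ we have
$\Gamma(x)\subseteq N_P(\ell)$. Hence the sum
\[
\sum_{y\in P'}|\Gamma(y)\cap\ell|=\sum_{x\in\ell\cap P'}|\Gamma(x)|\ge\Delta|\ell|
\]
has at most $8q$ nonzero terms. The terms smaller than $\Delta|\ell|/(16q)$
contribute at most $\Delta|\ell|/2$. Each other term is at least
$t':=\beta t/512$, and their squares add up to at least $\Delta^2|\ell|^2/(32q)$.
We now sum over $\ell$ and use $\sum_\ell|\ell|^2\ge\Delta|P'|$. We find
$y\in P'$ with
\[
\rho_{t'}(\Gamma(y))\ge\frac{\Delta^3}{32q}\ge\frac{\Delta^3}{128q^2}\,|\Gamma(y)| .
\]

Let $\alpha:=2^{-25}\beta^3$. By Lemma~\ref{lem:prune} again, there is a nonempty
$U\subseteq\Gamma(y)$ in which every point is joined to at least $4\alpha q$ others
by lines that are $(t'/2)$-rich for $U$. In particular, $4\alpha q\le|U|\le4q$. If
$t_0$ is large, then $t'/2\ge\sqrt h$ and Lemma~\ref{lem:growth} applies. It gives
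a subspace with at least $2\alpha^2q$ points of $U$, of dimension at most
\[
4+\frac{6\log(4q)}{\log(p\sqrt h)}\le4+\frac{36}{\lambda}\le\frac{40}{\lambda}.
\qedhere
\]
\end{proof}

\subsection{Rich Lines in Small Cutting Blocking Sets}

We return to the set $S$. Let $c_0,t_0$ be the constants of
Proposition~\ref{prop:local} for $\beta=\gamma/16$. We take $s_1\ge2t_0$ and
$s_1\ge6$.

\begin{theorem}\label{thm:rich}
If $G$ is regular and $\dim G\le k/2$, then $\rho_s(S/G)\le\gamma q^2k$.
\end{theorem}

\begin{proof}
Suppose not, and let $P:=S/G$. By regularity, the $s$-rich lines through any
$x\in P$ satisfy $\sum_{\ell\ni x}|\ell\cap P|\le2|N_P(x)|\le8q$.

Let $X\subseteq P$ have at most $4\eps qk$ points. The $s$-rich lines with more
than half of their points in $X$ contribute at most $16q|X|\le\gamma q^2k/2$ to
$\rho_s(P)$. The other $s$-rich lines give
\[
\rho_{s/2}(P\setminus X)\ge\frac{\gamma q^2k}{8}\ge\frac{\gamma}{16}\,q\,|P\setminus X| .
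\]
By Proposition~\ref{prop:local}, we can add at least $c_0q$ new points to $X$ while
increasing $\dim\langle X\rangle$ by at most $40/\lambda$.

Start from $X=\emptyset$ and repeat this until $|X|>4\eps qk$. At that point
\[
\dim\langle X\rangle\le\Big(\frac{4\eps k}{c_0}+1\Big)\frac{40}{\lambda}
\le\frac{160c}{c_0}\,k+40h<\frac k2,
\]
since $c$ is small and $C$ is large. The preimage of $\langle X\rangle$ in $V$ is
then a proper subspace with more than $4\eps qk$ points of $S$. This contradicts
Lemma~\ref{lem:basic}.
\end{proof}

\section{Probabilistic Approach}\label{sec:3}

In this section we pass from lines to linear dependencies of every size. We fix a
set $T\subseteq S$ with $|T|\le2\tau n$. It will be chosen at random in
Section~\ref{sec:4}.

\subsection{Links and Special Pairs}

\begin{definition}
A \textbf{circuit} is a minimal linearly dependent subset of $S$. A \textbf{link}
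is a circuit, or a set obtained from a circuit by deleting one point that belongs
to $T$. For $X\subseteq S$, let $\cov(X)$ be the union of the links contained in
$X$. We say that $X$ is \textbf{covered} if $\cov(X)=X$.
\end{definition}

If $e$ is a link and $x\in e$, then
\begin{equation}\label{eq:link}
x\in N_S(\langle e-x\rangle).
\end{equation}
Indeed, if $e$ is a circuit, then $x\in\langle e-x\rangle$. If $e\cup\{t\}$ is a
circuit with $t\notin e$, then $\langle e-x,x\rangle=\langle e-x,t\rangle$.

An ordered pair $(x,x')$ of distinct points of $S\setminus N_S(G)$ is
\textbf{special} for a subspace $G$ if some link contains $x$ and $x'$ and has all
its other points in $G$.

\begin{lemma}\label{lem:special}
If $G$ is regular and $\dim G\le k/2$, then at most $2\gamma q^2k$ pairs are
special for $G$.
\end{lemma}

\begin{proof}
We denote images in $V/G$ by bars. Let $(x,x')$ be special, with link $e$. Since
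$x,x'\notin N_S(G)$, the points $\bar x,\bar x'$ are distinct and determine $x,x'$.
In particular, $e$ is not a circuit. So $e\cup\{t\}$ is a circuit for some
$t\in T$, and $\bar t$ is a third point of the line $\langle\bar x,\bar x'\rangle$.

By Theorem~\ref{thm:rich}, this line is $s$-rich for $S/G$ for at most
$\gamma q^2k$ pairs. We count the other pairs by choosing $t\in T$, then
$\bar x\in N_{S/G}(\bar t)$, and then $\bar x'$ on $\langle\bar t,\bar x\rangle$.
There are at most $|T|\cdot4q\cdot s\le16\tau sq^2k\le\gamma q^2k$ choices.
\end{proof}

\subsection{Links in a Random Set}

Fix $A\subseteq S$ and $0<\delta\le1$. Let $W$ contain each point of $S\setminus A$
independently with probability $\theta:=\delta/q$. Define
\[
K(W):=W\cap\cov(A\cup W),\qquad M_A(\delta):=\E|K(W)| .
\]
For a nonnegative function $g$, conditioning on the event $x\notin W$ gives
\begin{equation}\label{eq:switch}
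\E\sum_{x\in W}g(x,W-x)\le2\theta\,\E\sum_{x\in S}g(x,W).
\end{equation}
The same holds for sums over ordered pairs of distinct points, with $4\theta^2$ in
place of $2\theta$.

\begin{proposition}\label{prop:mean}
For every $A\subseteq S$ we have $M_A(80\tau)\le|A|+O(\gamma\tau^2k)$.
\end{proposition}

\begin{proof}
Write $M:=M_A$, $\delta_0:=80\tau$ and $\delta_1:=\delta_0/\gamma$, and let
$\delta\in[\delta_0,\delta_1]$. By \eqref{eq:par} we have $\delta\le\gamma$,
$\eps\le\gamma\delta$ and $\delta k\ge1$.

If $x\in K(W)$, then $x\in N_S(\langle A\cup(W-x)\rangle)$ by \eqref{eq:link}.
Since $\E|W|\le2\delta k$, inequality \eqref{eq:switch} and Lemma~\ref{lem:basic}
give
\[
M(\delta)\le4\delta\,(|A|+2\delta k+2\eps k)\le4\delta|A|+16\delta^2k .
\]
If $|A|>32\delta_0^2k$, this shows that $M(\delta_0)\le|A|$. So we assume that
$|A|\le32\delta_0^2k$. Then
\begin{equation}\label{eq:crude}
M(\delta)\le17\delta^2k\qquad\text{for all }\delta\in[\delta_0,\delta_1].
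\end{equation}
We will improve this at $\delta_0$ by showing that $M$ must grow almost cubically
wherever it is large.

In the rest of the proof, all links are contained in $A\cup W$, and hence in
$A\cup K(W)$. For $x\in K(W)$, let $D(x):=K(W)\setminus K(W-x)$. This is the set
of points of $K(W)$ all of whose links contain $x$; in particular $x\in D(x)$.
Deleting a point of $W\setminus K(W)$ does not change $K(W)$. Differentiating with
respect to $\theta$ (the Margulis--Russo formula), we obtain
\begin{equation}\label{eq:russo}
\delta M'(\delta)=\E\sum_{x\in K(W)}|D(x)|
\ge3M(\delta)-2\,\E\big|\{x\in K(W):|D(x)|\le2\}\big| .
\end{equation}
We claim that the last expectation is $O(\gamma\delta^2k)$.

Let $G(W):=\langle A\cup K(W)\rangle^*$, and call $x\in W$ \textit{absorbed} if
$x\in N_S(G(W-x))$. By Lemma~\ref{lem:basic} and \eqref{eq:crude}, we have
$\E|N_S(G(W))|=O((\delta^2+\eps)qk)$. By \eqref{eq:switch}, the expected number of
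absorbed points is therefore $O((\delta^3+\delta\eps)k)=O(\gamma\delta^2k)$.

If some link $e$ has $e\cap D(x)=\{x\}$, then $e-x\subseteq A\cup K(W-x)$, so $x$
is absorbed by \eqref{eq:link}. In particular, $x$ is absorbed if $|D(x)|=1$.

Suppose now that $D(x)=\{x,x'\}$ with $x'\neq x$, and that $x$ is not absorbed.
Then every link through $x$ contains $x'$, so $x$ and $x'$ lie in exactly the same
links. Consequently $D(x')=\{x,x'\}$ and
\[
K(W-x)=K(W-x')=K(W-x-x')=K(W)\setminus\{x,x'\}.
\]
We distinguish two cases.

\smallskip
\noindent\underline{Case I:} $x'$ is absorbed. Since $x'$ determines $x$, the
expected number of such $x$ is $O(\gamma\delta^2k)$.

\smallskip
\noindent\underline{Case II:} $x'$ is not absorbed. Then $(x,x')$ is special for
$G(W-x-x')$. If $|W|\le k/10$, this subspace has dimension at most $k/2$. By
Lemma~\ref{lem:special} and the version of \eqref{eq:switch} for pairs, such sets
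$W$ contribute at most $4\theta^2\cdot2\gamma q^2k=8\gamma\delta^2k$ to the
expectation. If $|W|>k/10$, there are at most $|W|\le100|W|^3/k^2$ points $x$.
Since $\E|W|^3=O(\delta^3k^3)$, these sets contribute
$O(\delta^3k)=O(\gamma\delta^2k)$.

\smallskip
This proves the claim. Thus \eqref{eq:russo} gives
$(M(\delta)/\delta^3)'\ge-O(\gamma k/\delta^2)$. Integrating from $\delta_0$ to
$\delta_1$ and using \eqref{eq:crude}, we conclude that
\[
\frac{M(\delta_0)}{\delta_0^3}\le\frac{17k}{\delta_1}
+O\Big(\frac{\gamma k}{\delta_0}\Big)=O\Big(\frac{\gamma k}{\delta_0}\Big).
\qedhere
\]
\end{proof}

\subsection{The Number of Covered Sets}

\begin{theorem}\label{thm:count}
We have
\[
\sum_{A\subseteq S\text{ covered}}\Big(\frac{5\tau}{q}\Big)^{|A|}
\le\exp\big(O(\gamma\tau^2k)\big).
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:mean}, there is a positive $b=O(\gamma\tau^2k)$ such that
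$M_A(80\tau)\le|A|+b$ for all $A$. Let $X$ contain each point of $S$ independently
with probability $\theta:=80\tau/q$.

Let $A$ be a covered set of size $j$. Conditionally on $A\subseteq X$, the set $X$
is distributed as $A\cup W$, and $\cov(A\cup W)=A\cup K(W)$. By Markov's
inequality,
\[
\Pr\big(A\subseteq\cov(X)\text{ and }|\cov(X)|\le3j+2b\big)\ge\theta^j/2 .
\]
For any given $X$, this event holds for at most $2^{3j+2b}$ sets $A$. Hence there
are at most $2\cdot4^b(8/\theta)^j$ covered sets of size $j$. The sum in the
statement is therefore at most $2\cdot4^b\sum_{j\ge0}2^{-j}=4^{b+1}$, and we
conclude using $\gamma\tau^2k\ge1$.
\end{proof}

\section{Analytic Approach}\label{sec:4}

For a linear form $f$ on $V$, let $Z(f)$ be the number of points of $S$ on which
$f$ vanishes. Thus $n-Z(f)$ is the weight of the corresponding codeword. We choose
$f$ uniformly among all $q^k$ forms, including zero. Then
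\[
Z(f)\ge k-1\quad\text{for all }f,\qquad\text{and}\qquad\E Z=n/q .
\]
We study the normalized weight enumerator $\Phi(y):=\E\,y^{Z(f)}$.

\subsection{The Weight Enumerator on a Circle}

If the $n$ coordinates of a random codeword were independent, then $\Phi(1+z)$
would equal $(1+z/q)^n$. On a suitable circle, $|\Phi(1+z)|$ cannot be much larger
than the modulus of this value.

\begin{proposition}\label{prop:enum}
Let $\zeta\in\mathbb C$ with $|\zeta|=1$, and let $z:=\tau(\zeta-1)$. Then
\[
|\Phi(1+z)|\le|1+z/q|^n\exp\big(O(\gamma\tau^2k)\big).
\]
\end{proposition}

\begin{proof}
Fix a linear order on $S$. For an independent set $B\subseteq S$, let $\Ext(B)$ be
the set of points $x\in S\setminus B$ that lie in the span of
$\{b\in B:b<x\}$. A set $A\subseteq S$ has $B$ as its greedy basis if and only if
$B\subseteq A\subseteq B\cup\Ext(B)$. With $\xi:=z/q$, it follows that
\[
\Phi(1+z)=\sum_{A\subseteq S}z^{|A|}q^{-\dim\langle A\rangle}
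=\sum_{B\text{ independent}}\xi^{|B|}(1+z)^{|\Ext(B)|}.
\]

Let $T$ contain each point of $S$ independently with probability $\tau$. Put
$\psi_T(B):=\zeta^{|\Ext(B)\cap T|}$ if $B$ is independent, and $\psi_T(B):=0$
otherwise. Since $1+z=1-\tau+\tau\zeta$, we have
$\Phi(1+z)=\E_T\sum_{B\subseteq S}\xi^{|B|}\psi_T(B)$. M\"obius inversion turns
this into
\begin{equation}\label{eq:mobius}
\Phi(1+z)=(1+\xi)^n\,\E_T\sum_{A\subseteq S}\Big(\frac{\xi}{1+\xi}\Big)^{|A|}
\widehat\psi_T(A),
\qquad
\widehat\psi_T(A):=\sum_{B\subseteq A}(-1)^{|A\setminus B|}\psi_T(B).
\end{equation}

We claim that $\widehat\psi_T(A)=0$ unless $A$ is covered with respect to $T$.
Suppose that $a\in A$ lies in no link contained in $A$, and let $B\subseteq A-a$.
It suffices to show that $\psi_T(B\cup\{a\})=\psi_T(B)$. As $a$ lies in no circuit
contained in $A$, the set $B\cup\{a\}$ is independent if and only if $B$ is. In
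that case $\Ext(B)\subseteq\Ext(B\cup\{a\})$. If some $t\in T$ belonged to the
difference, then the unique circuit in $B\cup\{a,t\}$ would contain both $a$ and
$t$. Deleting $t$ from it would give a link through $a$ contained in $A$. The claim
follows.

We have $|\widehat\psi_T(A)|\le2^{|A|}$ and $2|\xi|/|1+\xi|\le5\tau/q$. If
$|T|\le2\tau n$, Theorem~\ref{thm:count} shows that the sum over $A$ in
\eqref{eq:mobius} has modulus at most $\exp(O(\gamma\tau^2k))$. For every $T$, its
modulus is at most $e^{5\tau n/q}$. By Chernoff's inequality, $|T|>2\tau n$ has
probability at most $e^{-\tau n/3}$. Since $q\ge15$, these sets $T$ contribute at
most $1$ to the expectation.
\end{proof}

\subsection{The Length of Minimal Codes}\label{sub:A}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We derive a contradiction from Notation~\ref{not:setting}. Since $Z\ge k-1$, the
function $Q(y):=\Phi(y)/y^{k-1}$ is a polynomial with nonnegative coefficients and
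$Q(1)=1$. Hence $|Q|\le1$ on the unit disc. Moreover,
$\E(Z-k+1)\le\eps k+1\le2\eps k$. By convexity and \eqref{eq:par},
\begin{equation}\label{eq:centre}
\log Q(1-\tau)\ge2\eps k\log(1-\tau)\ge-4\gamma\tau^2k .
\end{equation}

Let $z:=\tau(e^{i\phi}-1)$ and $u:=1-\cos\phi$. Then
\[
|1+z|^2=1-2\tau(1-\tau)u,\qquad
|1+z/q|^2=1-\frac{2\tau}{q}\Big(1-\frac\tau q\Big)u .
\]
The first identity gives $-\log|1+z|=\tau u-\tau^2u(1-u)+O(\tau^3)$. The second,
together with $n\ge(q+1)(k-1)$, gives $n\log|1+z/q|\le-(k-1)\tau u$. By
Proposition~\ref{prop:enum},
\[
\log|Q(1+z)|\le-(k-1)\tau^2u(1-u)+O(\gamma\tau^2k).
\]
Since $\gamma$ is small, this is at most $-\tau^2k/8$ when $1/4\le u\le3/4$. These
values of $u$ account for more than one sixth of all angles $\phi$. For the other
angles we use $\log|Q(1+z)|\le0$. Jensen's formula on the circle with centre
$1-\tau$ and radius $\tau$ now yields
\[
\log Q(1-\tau)\le\frac1{2\pi}\int_0^{2\pi}\log\big|Q(1-\tau+\tau e^{i\phi})\big|\,d\phi
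\le-\frac{\tau^2k}{48}.
\]
This contradicts \eqref{eq:centre} as soon as $\gamma<1/192$.
\end{proof}

\subsection{Prime Fields and Other Applications}

Notation~\ref{not:setting} is no longer in force. Over prime fields, the
dimensions not covered by Theorem~\ref{thm:A} can be handled with the second moment
of $Z$.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Theorem~\ref{thm:A}, it suffices to find a suitable constant for each fixed
$k\ge3$. Let $r:=k-1$, let $t$ be large in terms of $r$, and let $\eta>0$ be small
in terms of $r$ and $t$. Suppose that $S\subseteq\PG(k-1,p)$ is a cutting blocking
set of size $n\le(1+\eta)pr$. By Theorem~\ref{thm:known} we have $n\ge(p+1)r$, and
so $\eta p\ge1$. As $k\ge3$, each line lies in a hyperplane. By the same theorem, it
contains at most $\eta pr+r\le2\eta n$ points of $S$.

We have $Z\ge r$, $\E(Z-r)\le\eta r$ and $\E[Z(Z-1)]=n(n-1)/p^2\ge r^2$. Let
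$R:=1/(4\eta)$. If $r\le Z\le R$, then $Z(Z-1)\le r(r-1)+2R(Z-r)$. Therefore
\[
1\le\frac r2\le\E\big[Z(Z-1)\mathbf 1_{Z>R}\big]
=\frac1{p^2}\sum_{(x,x')}\Pr\big(Z>R\mid f(x)=f(x')=0\big),
\]
where the sum is over ordered pairs of distinct points of $S$. If
$\langle x,x'\rangle$ is not $t$-rich, the conditional mean of $Z$ is at most
$t+2r$. By Markov's inequality, such pairs contribute at most
$16r^2(t+2r)\eta\le1/2$ to the right-hand side. Hence at least $p^2/2$ pairs span
$t$-rich lines.

Let $w$ be the uniform measure on $S$ and let $\sigma:=t/(2r)$. A $t$-rich line
$\ell$ satisfies $\sigma/p\le t/n\le w(\ell)\le2\eta\le1/\sigma$. So all these pairs
are $\sigma$-exceptional, and their total weight is at least
$p^2/(2n^2)\ge1/(8r^2)$. For large $t$ this contradicts Lemma~\ref{lem:pairs}.
\end{proof}

The improvement carries over to higher codimension by averaging.

\begin{corollary}
Let $r\ge1$ and $k-r+1\ge Ch$. If $S\subseteq\PG(k-1,q)$ meets every subspace of
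codimension $r$ in a spanning set, then $|S|\ge(1+c\lambda)\,q^r(k-r+1)$.
\end{corollary}

\begin{proof}
The set $S$ meets each subspace of dimension $k-r+1$ in a cutting blocking set of
that subspace. A random such subspace contains a given point with probability at
most $q^{1-r}$. Hence $|S|\ge q^{r-1}m(k-r+1,q)$, and Theorem~\ref{thm:A} applies.
\end{proof}

\begin{remark}\label{rem:open}
The natural final goal is to decide whether $m(k,q)=(2+o(1))qk$ when first $k$ and
then $q$ tend to infinity. We have not settled this, nor have we obtained a
constant-factor gain that is uniform in $h$.

The dependence on $h$ cannot be removed from Proposition~\ref{prop:local}. An
$\F_p$-subgeometry of $\PG(h,p^h)$ has $(1+O(1/p))q$ points, and any two of them
lie on a $(p+1)$-rich line. Yet, for large $p$, a subspace containing a fixed
positive proportion of these points has dimension at least $h$. Such a subgeometry
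also meets every hyperplane. So $k-1$ disjoint copies of it in $\PG(k-1,q)$ form a
$(k-1)$-fold blocking set of size $(1+O(1/p))q(k-1)$. A gain that is uniform in $h$
would have to show that, for large $k$, no union of $(1+o(1))k$ such subgeometries
is cutting. Whether $k-1$ of them can suffice when $k=h+1$ is the question raised
in \cite{ASW}.
\end{remark}

\end{document}
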